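\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\inv}{^{-1}}
\newcommand{\lras}{\longrightarrow}
\renewcommand{\tilde}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title{Fibered threefolds and Calabi's problem in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calabi asked whether the product of a closed oriented surface $\Sigma_g$ with $S^4$ carries a complex structure. For $g=0$ and $g=1$, such structures were recently obtained from fibrations by complex tori. We prove that for $g\ge2$ the problem has no fibered solution: a compact complex threefold homotopy equivalent to $\Sigma_g\times S^4$ has no dominant meromorphic mapping onto a curve or a surface. The same holds when $S^4$ is replaced by any simply connected $4$-manifold whose intersection form is not, up to sign, that of a K\"ahler surface. The proof extends the Siu--Beauville theorem to all fibered threefolds.
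\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma_g$ denote the closed oriented surface of genus $g$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a compact complex threefold which is homotopy equivalent to $\Sigma_g\times S^4$ with $g\ge2$. Let $Y$ be a reduced, irreducible compact complex space of dimension $1$ or $2$. Then there is no dominant meromorphic mapping $X\dashrightarrow Y$. In particular, every meromorphic function on $X$ is constant.
\end{theorem}

We call a compact connected complex threefold \emph{fibered} if it has a dominant meromorphic mapping onto such a space $Y$. The mapping may have points of indeterminacy, and $Y$ may be singular and non-algebraic.

The manifolds $\Sigma_g\times S^4$ are almost complex, and in 1958 Calabi asked whether they are complex \cite{Calabi}. Complex structures on $S^2\times S^4$ are given in \cite{GFL,LLZ}, starting from the torus fibration on $S^6$ of \cite{AC}; see also \cite{Engel}. Gao, Tang and Yan constructed a complex structure on $T^2\times S^4$ with a surjective holomorphic mapping to $\PP^1$ \cite[Theorem~1.1]{GTY}. Together with their theorem, ours decides the fibered form of Calabi's problem in every positive genus.

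\begin{corollary}\label{cor:calabi}
Let $g\ge1$. Then $\Sigma_g\times S^4$ admits a fibered complex structure if and only if $g=1$.
\end{corollary}

Theorem~\ref{thm:main} is a consequence of the following structure theorem.

\begin{theorem}\label{thm:structure}
Let $X$ be a fibered threefold with $\pi_1(X)\simeq\pi_1(\Sigma_g)$, $g\ge2$. Assume that the universal cover $\tilde X$ has finitely generated integral homology. Then there is a holomorphic mapping $f:X\to C$ with connected fibers onto a curve of genus $g$, which induces an isomorphism of fundamental groups. If $F\subset\tilde X$ is a lift of a smooth fiber of $f$, then $H_*(F;\ZZ)\to H_*(\tilde X;\ZZ)$ is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor:bundles}
Let $M$ be a closed simply connected $4$-manifold, and suppose that a fibered threefold is homotopy equivalent to an $M$-bundle over $\Sigma_g$, $g\ge2$. Then the intersection form of $M$ is, up to sign, that of a compact K\"ahler surface with trivial first integral homology. In particular, at least one of $b^+(M)$ and $b^-(M)$ is odd, and the form is indefinite if $b_2(M)\ge2$.
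\end{corollary}

For smooth $M$ the product $\Sigma_g\times M$ is always almost complex, because its cohomology has no torsion \cite{Wall}. It has a fibered complex structure whenever $M$ is a complex surface. On the other hand, for $g\ge2$ Corollary~\ref{cor:bundles} excludes fibered complex structures when $M$ is a connected sum of an even number of copies of $S^2\times S^2$, or of $n\ge2$ copies of $\CP^2$.

The first step toward Theorem~\ref{thm:structure} makes no assumption on the universal cover.

\begin{theorem}\label{thm:SB}
Let $X$ be a fibered threefold.
\begin{itemize}
\item[(i)] If $\pi_1(X)$ surjects onto $\pi_1(\Sigma_g)$ with $g\ge2$, then $X$ has a holomorphic mapping with connected fibers onto a curve of genus at least $g$.
\item[(ii)] The group $\pi_1(X)$ is not a non-abelian free group.
\end{itemize}
\end{theorem}

For example, a connected sum of two or more copies of $S^1\times S^5$ has no fibered complex structure.

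\begin{remark}
We do not decide whether $\Sigma_g\times S^4$ has any complex structure for $g\ge2$, so Calabi's problem itself remains open in these genera. Theorem~\ref{thm:main} shows that a solution cannot be obtained from a fibration, whatever its singular fibers, nor by bimeromorphic modifications of one. Algebraic dimension zero is not by itself a reason to expect non-existence, since it occurs on $S^6$ \cite{K3S6}.
\end{remark}

\begin{remark}
For compact K\"ahler manifolds, Theorem~\ref{thm:SB}~(i) is the theorem of Siu and Beauville, and we use their result. Both parts fail for threefolds which are not fibered. Indeed, $\Sigma_g\times S^2$ and the connected sums of copies of $S^1\times S^3$ are locally conformally flat, so their twistor spaces are complex \cite{AHS}. A holomorphic mapping from a twistor space to a curve of positive genus is constant, because the rational curves through a point fill an open set.

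The nearest earlier non-fibration theorem known to us is due to Honda and Viaclovsky \cite{HV}: a threefold with $b_1=b_2=0$ and non-zero Euler characteristic has no holomorphic surjection onto a surface. Its hypotheses exclude all the manifolds considered here. The fibers of the algebraic reduction of a threefold were studied by Kawai and others; see \cite[Section~12]{Ueno}. We prove directly the little that we need about them.
\end{remark}

\subsection{Outline of the paper}
In Section~\ref{s:pre}, we replace a meromorphic mapping by a holomorphic one between manifolds. We then show that a surjection of $\pi_1(X)$ onto a surface group is either carried by the fiber or comes from the base; see Proposition~\ref{p:dich}. Section~\ref{s:fibers} contains two constraints on fibers, one from holomorphic $1$-forms and one from Weierstrass points.

In Section~\ref{s:a0}, we exclude both alternatives when the algebraic dimension $a(X)$ is zero. In Section~\ref{s:apos}, we treat the case $a(X)>0$ and prove Theorem~\ref{thm:SB}. In Section~\ref{s:hom}, we compare the homology of a fiber with that of the universal cover, and deduce the remaining statements.

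\section{Preliminaries}\label{s:pre}
Complex manifolds are assumed to be connected. By a \emph{fibration} we mean a surjective holomorphic mapping with connected fibers between compact complex manifolds. The base may be a point, and the fibers may be points.

Let $X\dashrightarrow Y$ be dominant. Resolve its graph, take the Stein factorization, resolve the new base, and remove the indeterminacy once more; compare \cite[Section~2]{HV}. This yields a bimeromorphic holomorphic mapping $\mu:X'\to X$ from a compact complex manifold, and a fibration
\begin{align}\label{model}
r:X'\lras V,\qquad \dim V=\dim Y.
\end{align}
The mapping $\mu$ induces isomorphisms of fundamental groups and of fields of meromorphic functions. We use it to identify $\pi_1(X')$ with $\pi_1(X)$.

\subsection{Algebraic dimension}
The algebraic dimension $a(X)$ is the transcendence degree over $\CC$ of the field of meromorphic functions on $X$. There is a fibration $r:X'\to V$, with $X'$ a smooth modification of $X$ and $V$ projective of dimension $a(X)$, such that every meromorphic function on $X'$ is pulled back from $V$ \cite[Section~3]{Ueno}. We call it an \emph{algebraic reduction} of $X$. When $a(X)=0$, we take the mapping from $X$ to a point.

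We will use the following two results.

\begin{theorem}[Krasnov \cite{Krasnov}]\label{thm:Kr}
A compact complex manifold of algebraic dimension zero contains only finitely many irreducible hypersurfaces.
\end{theorem}

\begin{theorem}[Siu, Beauville; see {\cite[Theorem~2.11]{ABCKT}}]\label{thm:SiuB}
Let $V$ be a compact K\"ahler manifold whose fundamental group surjects onto $\pi_1(\Sigma_g)$, $g\ge2$. Then $V$ has a fibration over a curve of genus at least $g$.
\end{theorem}

\subsection{Smooth fibers}
The critical values of a fibration $r:X'\to V$ form a proper analytic subset $\mathscr D\subset V$. We put
\begin{align*}
V^\circ=V\setminus\mathscr D,\qquad X^\circ=r\inv(V^\circ).
\end{align*}
Then $X^\circ\to V^\circ$ is a smooth fiber bundle, and its fibers are called the \emph{smooth fibers} of $r$. The inclusions induce surjections $\pi_1(X^\circ)\to\pi_1(X')$ and $\pi_1(V^\circ)\to\pi_1(V)$. The kernel of the second is normally generated by the meridians of the irreducible hypersurfaces contained in $\mathscr D$. For a smooth fiber $G$, the sequence
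\begin{align}\label{homotopy}
\pi_1(G)\lras\pi_1(X^\circ)\lras\pi_1(V^\circ)\lras1
\end{align}
is exact. It follows that $r_*:\pi_1(X')\to\pi_1(V)$ is surjective.

\subsection{Surface groups}\label{ss:groups}
Throughout the paper, $\Gamma$ is the fundamental group of a compact oriented surface, possibly with boundary, whose first Betti number is at least $4$. Thus $\Gamma$ is either $\pi_1(\Sigma_g)$ with $g\ge2$, or a free group of rank at least $4$. It is torsion-free, and $H^3(\Gamma;\CC)=0$. Moreover, a finitely generated normal subgroup of $\Gamma$ is trivial or has finite index \cite{Greenberg}.

\begin{proposition}\label{p:dich}
Let $r:X'\to V$ be a fibration, $G$ a smooth fiber, and $\rho:\pi_1(X')\to\Gamma$ a surjective homomorphism. Then either $\rho(\pi_1(G))$ has finite index in $\Gamma$, or $\rho$ factors through $r_*:\pi_1(X')\to\pi_1(V)$.
\end{proposition}
\begin{proof}
The subgroup $\rho(\pi_1(G))$ is finitely generated, and it is normal by \eqref{homotopy}. If its index is infinite, it is therefore trivial, and $\rho$ induces a homomorphism $\rho':\pi_1(V^\circ)\to\Gamma$. It remains to see that $\rho'$ kills the meridian $\gamma$ of any irreducible hypersurface $\Delta\subset\mathscr D$.

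Choose a smooth point $p$ of $\mathscr D$ on $\Delta$, and a point $x\in r\inv(p)$. Take a small holomorphic disc through $x$ which meets $r\inv(\mathscr D)$ only at $x$. The pull-back of a local equation of $\Delta$ to this disc vanishes at $x$ to some order $m\ge1$. Hence $r$ maps the boundary of the disc to a conjugate of $\gamma^m$. This boundary is contractible in $X'$, so $\rho'(\gamma)^m=1$. As $\Gamma$ is torsion-free, $\rho'(\gamma)=1$.
\end{proof}

\section{Constraints on the fibers}\label{s:fibers}

\subsection{Holomorphic $1$-forms}
We say that a compact complex manifold $G$ has \emph{independent $1$-forms} if a basis of $H^0(G,\Omega^1_G)$ is linearly independent at some point of $G$. This includes the case $H^0(G,\Omega^1_G)=0$, and it implies $h^{1,0}(G)\le\dim G$.

\begin{proposition}\label{p:indep}
Some smooth fiber of an algebraic reduction $r:X'\to V$ has independent $1$-forms. In particular, a compact complex manifold of algebraic dimension zero has independent $1$-forms.
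\end{proposition}
\begin{proof}
Write $G_v=r\inv(v)$. By Grauert's theorems, the sheaf $\mathscr E=r_*\Omega^1_{X'/V}$ is coherent, and over some non-empty open set $U\subset V^\circ$ it is locally free with fibers $H^0(G_v,\Omega^1_{G_v})$. Let $q$ be its rank. Since $V$ is projective, $\mathscr E$ has global meromorphic sections $\omega_1,\dots,\omega_q$ which, after shrinking $U$, form a holomorphic frame over $U$. We regard them as meromorphic sections of $\Omega^1_{X'/V}$ modulo torsion.

Suppose that they are linearly dependent at every point of $r\inv(U)$. By Cramer's rule there is then, after renumbering, a relation
\begin{align*}
\omega_{k+1}=h_1\omega_1+\dots+h_k\omega_k
\end{align*}
with $k<q$ and with meromorphic functions $h_i$ on $X'$. Each $h_i$ is the pull-back of a meromorphic function on $V$. Choose $v\in U$ at which all these functions are holomorphic. On $G_v$ the relation has constant coefficients, which is impossible because the $\omega_i$ restrict to a basis of $H^0(G_v,\Omega^1_{G_v})$. So the $\omega_i$ are independent at some point of $r\inv(U)$, and the fiber through this point has the required property.
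\end{proof}

\begin{proposition}\label{p:small}
Let $G$ be a compact complex manifold of dimension at most $2$ with independent $1$-forms. Then the image of every homomorphism $\rho:\pi_1(G)\to\Gamma$ has infinite index.
\end{proposition}
\begin{proof}
Assume that the index is finite. Then $\rho^*:H^1(\Gamma;\CC)\to H^1(G;\CC)$ is injective, so its image $W$ has dimension at least $4$. Since $H^3(\Gamma;\CC)=0$, the product of any three classes in $W$ vanishes.

If $\dim G\le1$, then $b_1(G)=2h^{1,0}(G)\le2$, a contradiction. Let $G$ be a surface. Its holomorphic $1$-forms are closed. Together with their conjugates they span a subspace $H\subset H^1(G;\CC)$ of dimension $2h^{1,0}(G)$ and of codimension at most $1$ \cite[Section~IV.2]{BHPV}. Thus $\dim(W\cap H)\ge3$, which forces $h^{1,0}(G)=2$ and $\dim H=4$.

For a basis $\omega_1,\omega_2$ of the holomorphic $1$-forms, $\omega_1\wedge\omega_2$ is not identically zero, and hence
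\begin{align*}
\int_G\omega_1\wedge\omega_2\wedge\overline\omega_1\wedge\overline\omega_2\neq0.
\end{align*}
So the product of the four elements of any basis of $H$ is non-zero. But $H$ has a basis with three elements in $W$, and this is a contradiction.
\end{proof}

\subsection{Weierstrass points}
Let $G$ be a curve of genus $h\ge2$, and let $m\ge2$. The line bundle $K_G^m$ has degree $d=m(2h-2)$, and its space of sections has dimension $N=d-h+1$. The zeros of the Wronskian of a basis are the \emph{$m$-Weierstrass points} of $G$. We recall why their number tends to infinity with $m$.

\begin{lemma}\label{l:W}
The curve $G$ has at least $N^2/h$ distinct $m$-Weierstrass points.
\end{lemma}
\begin{proof}
The Wronskian is a non-zero section of $K_G^{mN+N(N-1)/2}$, which has degree $hN^2$. Let $a_0<\dots<a_{N-1}\le d$ be the orders of vanishing of the sections of $K_G^m$ at a point. The Wronskian vanishes there to order $\sum_i(a_i-i)$. By the Riemann--Roch theorem, $a_i=i$ for $i\le d-2h$. For each of the remaining $h$ indices, $a_i\le d-(N-1-i)=i+h$. So every zero has order at most $h^2$.
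\end{proof}

\begin{proposition}\label{p:genus}
Let $r:X'\to V$ be a fibration of a threefold over a surface, whose smooth fibers have genus $h\ge2$. Then $a(X')>0$.
\end{proposition}
\begin{proof}
Fix $m\ge2$ and put $\mathscr E=r_*K_{X'}^m$. On a smooth fiber $G$ we have $K_{X'}|_G\simeq K_G$ and $H^1(G,K_G^m)=0$. So over $V^\circ$ the coherent sheaf $\mathscr E$ is locally free of rank $N$, with fibers $H^0(G,K_G^m)$. Let $W_m^\circ\subset X^\circ$ be the set of $m$-Weierstrass points of the smooth fibers. It is locally the zero set of a Wronskian, so it is a hypersurface in $X^\circ$ which is finite over $V^\circ$. We claim that its closure $W_m$ in $X'$ is analytic.

Let $x\in X'$, and let $U$ be a coordinate ball around $r(x)$ with coordinates $t_1,t_2$. Choose $s_1,\dots,s_N\in\mathscr E(U)$ which form a frame at some point of $U\cap V^\circ$. They generate $\mathscr E$ outside a proper analytic subset $B\subset U$. Put $A=r\inv\big(B\cup(U\cap\mathscr D)\big)$. In coordinates $z_1,z_2,z_3$ near $x$, define a holomorphic vector field $\xi$ by
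\begin{align*}
\iota_\xi(dz_1\wedge dz_2\wedge dz_3)=r^*(dt_1\wedge dt_2).
\end{align*}
It is tangent to the fibers and has no zeros in $X^\circ$. Regarding the $s_j$ as functions near $x$, we obtain a holomorphic function
\begin{align*}
w=\det\big(\xi^{i-1}s_j\big)_{1\le i,j\le N}.
\end{align*}
Outside $A$, its zero set is $W_m^\circ$. Since $W_m^\circ$ is finite over $V^\circ$, its intersection with $A$ is nowhere dense in it. Thus, near $x$, the set $W_m$ is the union of those irreducible components of $\{w=0\}$ which are not contained in $A$. This proves the claim.

If $a(X')=0$, then by Theorem~\ref{thm:Kr} the union of all the hypersurfaces $W_m$ equals the union of finitely many of them. It then meets a smooth fiber in a finite set, contrary to Lemma~\ref{l:W}.
\end{proof}

\section{The case $a(X)=0$}\label{s:a0}
We now show that this case does not occur for the fundamental groups in question.

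\begin{proposition}\label{p:a0}
Let $X$ be a compact complex threefold with $a(X)=0$, and suppose that there is a surjection $\rho:\pi_1(X)\to\Gamma$. Then $X$ is not fibered.
\end{proposition}
\begin{proof}
Otherwise there is a fibration $r:X'\to V$ as in \eqref{model}, with $\dim V$ equal to $1$ or $2$. Meromorphic functions on $V$ pull back to $X'$, so $a(V)=0$. Hence $V$ is a surface, and a smooth fiber $G$ is a curve. We consider the two alternatives of Proposition~\ref{p:dich}.

If $\rho(\pi_1(G))$ has finite index, then $b_1(G)\ge b_1(\Gamma)\ge4$. So $G$ has genus at least $2$, and Proposition~\ref{p:genus} gives $a(X)>0$, a contradiction.

If $\rho$ factors through $\pi_1(V)$, then $\pi_1(V)$ surjects onto $\Gamma$. But $V$ has independent $1$-forms by Proposition~\ref{p:indep}, so this contradicts Proposition~\ref{p:small}.
\end{proof}

\section{The case $a(X)>0$}\label{s:apos}
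Here we may replace the given mapping by the algebraic reduction.

\begin{proposition}\label{p:apos}
Let $X$ be a compact complex threefold with $a(X)>0$, and let $r:X'\to V$ be an algebraic reduction. Then every surjection $\rho:\pi_1(X)\to\Gamma$ factors through $r_*:\pi_1(X)\to\pi_1(V)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:indep}, there is a smooth fiber $G$ with independent $1$-forms. Its dimension is $3-a(X)\le2$. By Proposition~\ref{p:small}, the subgroup $\rho(\pi_1(G))$ has infinite index. The conclusion follows from Proposition~\ref{p:dich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SB}]
For (i), Proposition~\ref{p:a0} gives $a(X)>0$. By Proposition~\ref{p:apos}, the fundamental group of the projective manifold $V$ surjects onto $\pi_1(\Sigma_g)$. Theorem~\ref{thm:SiuB} provides a fibration of $V$ over a curve $C$ of genus at least $g$. Composing with $r$, we obtain a fibration $f':X'\to C$.

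The meromorphic mapping $f=f'\circ\mu\inv$ is holomorphic outside an analytic subset of $X$ of codimension at least $2$. Embed $C$ in its Jacobian. The pull-backs by $f$ of the translation-invariant $1$-forms extend to $X$ by Hartogs' theorem, and they are closed. Integrating them shows that $f$ extends holomorphically to $X$. The fibers of $f$ are the images under $\mu$ of the fibers of $f'$, so they are connected.

For (ii), suppose that $\pi_1(X)$ is free of rank $k\ge2$. A connected $4$-sheeted cover of $X$ is again fibered, and its fundamental group is free of rank $4k-3$. We may therefore assume that $k$ is odd and at least $5$. Take $\Gamma=\pi_1(X)$, and let $\rho$ be the identity. By Propositions~\ref{p:a0} and~\ref{p:apos}, $\rho$ factors through the surjection $r_*$, which is consequently an isomorphism. Then $b_1(V)=k$ is odd, which is impossible for a projective manifold.
\end{proof}

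\section{The homology of the fiber}\label{s:hom}
In this section, homology is taken with integer coefficients. The next proposition rests on the observation that each singular fiber appears infinitely often in the universal cover. This is a known device in the K\"ahler setting; see \cite{Kapovich,DPS,BK}. It does not require a K\"ahler metric.

\begin{proposition}\label{p:hom}
Let $f:X\to C$ be a fibration over a curve of positive genus which induces an isomorphism of fundamental groups. Suppose that $H_*(\tilde X)$ is finitely generated. If $F\subset\tilde X$ is a lift of a smooth fiber, then $H_*(F)\to H_*(\tilde X)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $\tilde C$ be the universal cover of $C$. Then $\tilde X=X\times_C\tilde C$, and the projection $\tilde f:\tilde X\to\tilde C$ is proper. Its critical values form a closed discrete set $S$, outside of which $\tilde f$ is a fiber bundle. If $S$ is empty, then $\tilde X$ is homeomorphic to $F\times\RR^2$ and we are done. Otherwise $S$ is a union of infinite orbits of $\pi_1(C)$.

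For $s\in S$, choose a closed disc $Q$ which contains $s$ in its interior and contains no other critical value. Choose a point $p\in Q\setminus\{s\}$, and put
\begin{align*}
A_q(s)=H_q\big(\tilde f\inv(Q),\tilde f\inv(p)\big).
\end{align*}
Up to isomorphism, this group is independent of $Q$ and $p$. Using deck transformations, we see that it depends only on the orbit of $s$.

Identify $\tilde C$ homeomorphically with $\RR^2$ so that $S=\{(n,0)\mid n=1,2,\dots\}$. Put
\begin{align*}
K=\big(\RR\times(-\infty,-1]\big)\cup\bigcup_{n\ge1}\Big(\big[n-\tfrac13,n+\tfrac13\big]\times[-1,1]\Big),
\end{align*}
and let $T$ be the part of $K$ where the second coordinate is at most $-\frac12$. The inclusion of $K\setminus S$ in $\RR^2\setminus S$ is a homotopy equivalence, and $\tilde f$ is a fiber bundle over the latter space. Excising $\tilde f\inv(S)$, we conclude that $H_*(\tilde X,\tilde f\inv(K))=0$.

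The set $T$ is contractible and disjoint from $S$, so $\tilde f\inv(T)$ is homotopy equivalent to any fiber over a point of $T$. All smooth fibers are isotopic in $\tilde X$, so we may assume that $F$ is one of these. A second excision now gives
\begin{align*}
H_q(\tilde X,F)\simeq H_q\big(\tilde f\inv(K),\tilde f\inv(T)\big)\simeq\bigoplus_{s\in S}A_q(s).
\end{align*}
The left-hand side is finitely generated, by the exact sequence
\begin{align*}
H_q(\tilde X)\lras H_q(\tilde X,F)\lras H_{q-1}(F).
\end{align*}
On the right-hand side, each summand occurs infinitely many times. Hence all the summands vanish, and $H_*(\tilde X,F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:SB}~(i), there is a fibration $f:X\to C$ over a curve of genus at least $g$. Since $f_*:\pi_1(X)\to\pi_1(C)$ is surjective and $b_1(X)=2g$, the genus of $C$ is exactly $g$. Surface groups are Hopfian, so $f_*$ is an isomorphism. Now apply Proposition~\ref{p:hom}.
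\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
Let $X$ be the threefold. Then $\pi_1(X)\simeq\pi_1(\Sigma_g)$, and $\tilde X$ is homotopy equivalent to $M$. By Theorem~\ref{thm:structure}, there is a compact complex surface $F$ whose integral homology and cohomology ring are those of $M$. In particular $H_1(F)=0$, and the two intersection forms agree up to sign. Since $b_1(F)=0$, the surface $F$ is K\"ahler and $b^+(F)=2p_g(F)+1$ is odd \cite[Sections~IV.2 and~IV.3]{BHPV}.

Suppose that the form is definite of rank $n\ge2$. For $F$ it is then positive definite, so
\begin{align*}
c_2(F)=n+2,\qquad c_1^2(F)=2(n+2)+3n=5n+4.
\end{align*}
Thus $c_1^2(F)>9$, and $F$ is of general type by the classification of surfaces. But $c_1^2(F)>3c_2(F)$, which violates the Bogomolov--Miyaoka--Yau inequality \cite[Section~VII.4]{BHPV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
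We have $b^+(S^4)=b^-(S^4)=0$, so by Corollary~\ref{cor:bundles} the threefold $X$ is not fibered. A non-constant meromorphic function would be a dominant meromorphic mapping onto $\PP^1$, so none exists.
\end{proof}

\end{document}
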